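\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{block}[equation]{}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tat}{t\^ete-\`a-t\^ete }

\title[Mixed t\^ete-\`a-t\^ete twists by cutting along a spine]
{Realizing mixed t\^ete-\`a-t\^ete twists by cutting along the deepest spine}
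\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Portilla Cuadrado and Sigur{\dh}sson proved that a mapping class is a mixed
\tat twist exactly when one of its powers is a right-handed multitwist involving
every boundary component. We give a short proof, which includes the relative
version with constant walk lengths. We cut the surface along an invariant spine
of the periodic pieces farthest from the boundary, and apply induction to the cut
surface with its boundary metric prescribed. The spine is obtained by gluing
discs. The realization of periodic classes is not assumed: it is the case of
depth zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A'Campo \cite{AC} generalized the Dehn twist by replacing its core curve with a
metric ribbon graph. The graph is required to have the \emph{\tat property}: two
walkers who leave a point in opposite directions, and turn right at each vertex,
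meet again after a fixed distance. The resulting twists are freely periodic.

Graf \cite{Graf} realized every freely periodic class with positive fractional
Dehn twist coefficients in this way, using graphs that may have univalent
vertices. A'Campo, Fern\'andez de Bobadilla, Pe Pereira and Portilla Cuadrado
\cite{AFPP} removed the need for such vertices. They also introduced \emph{mixed}
\tat graphs, which carry a filtration, and used them to model the monodromies of
plane branches. Portilla Cuadrado and Sigur{\dh}sson \cite{PS} then determined
all mixed \tat twists. The purpose of this note is to give a simpler proof of
their theorem.

\begin{thmA}[\cite{PS}]\label{thm:A}
Let $\Si$ be a compact connected oriented surface with non-empty boundary. An
element of $\MCG^+(\Si,\partial\Si)$ is induced by a mixed \tat graph in $\Si$ if
and only if it has a positive power that is a product of right-handed Dehn twists
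about disjoint simple closed curves, among which are all the boundary components.
\end{thmA}

(For a disc the group is trivial and the graph degenerates to a point. We leave
this case aside.) We also prove the finer relative statement
\cite[Theorem 6.7]{PS}, with the addition that the metric on the relative boundary
can be prescribed; see Theorem~\ref{thm:main}. As in \cite{PS}, a theorem of
Neumann and Pichon turns Theorem~\ref{thm:A} into a statement about singularities.

\begin{thmA}[\cite{PS}]\label{thm:B}
A mapping class is a mixed \tat twist if and only if it is the monodromy of a
reduced holomorphic function germ on an isolated complex surface singularity.
\end{thmA}

The only earlier proof that we know is that of \cite{PS}. It begins at the
boundary, with the periodic realization theorem of \cite{AFPP}, and extends the
graph inwards. Each extension shrinks boundary circles of the graph already built,
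reuses the proof of the periodic theorem to obtain new spines, and connects these
to the old graph by a five-step surgery along matched retraction lines. The
mapping class is then identified by comparing screw numbers.

Two changes shorten the argument. First, we begin at the other end. We cut $\Si$
along an invariant spine $K$ of the deepest pieces, and one boundary twist then
lowers the depth. Since the induction hypothesis allows us to prescribe the
boundary metric, the graph that it provides on the cut surface can simply be glued
back. No shrinking or surgery takes place, and the twist is the right one by its
very definition. Second, we construct $K$ directly, by gluing discs of the required
perimeters into one polygon and closing that polygon up
(Lemma~\ref{lem:discs}). This replaces both uses of the periodic theorem.

Several ingredients come from earlier work. The linear form on annuli is that of
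\cite{MM} and \cite{AFPP}. Lifting a spine from the orbit surface, and the
relation between its lengths and the twisting, come from \cite{AFPP}; the slits in
Lemma~\ref{lem:spine} play the role of the blow-ups there. The ordering of the
pieces by distance, with the splitting of annuli that it requires, is from
\cite{PS}, where it is also observed that cutting the finished graph along its
deepest part gives back the previous one. We prove all of these ingredients that we
need. Theorem~\ref{thm:A} thus rests only on textbook surface topology and on
Nielsen's canonical form, recalled in \ref{bl:nielsen}.

Section~\ref{sec:mcg} fixes conventions, and Section~\ref{sec:pseudo} arranges a
pseudo-periodic automorphism in layers. Sections~\ref{sec:pure}
and~\ref{sec:mixed} give the definitions of the graphs and prove the ``only if''
part of Theorem~\ref{thm:A}. The new argument is in Section~\ref{sec:main}, which
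closes with an example.

\section{The mapping class group}\label{sec:mcg}

\begin{block}
Surfaces are compact and oriented. Because we cut them, surfaces and graphs are
allowed to be disconnected. An \emph{automorphism} is an orientation-preserving
homeomorphism. We write $f\simeq f'$ if $f$ and $f'$ are joined by an isotopy that
is constant on the whole boundary. In particular they agree there, although they
need not be the identity there. The classes of automorphisms that fix
$\partial\Si$ pointwise form the group $\MCG^+(\Si,\partial\Si)$.

The boundary of $\Si$ comes divided into two unions of components,
$\partial\Si=\partial^1\Si\sqcup A$. We call $A$ the \emph{relative boundary}. In
Theorem~\ref{thm:A} it is empty.
\end{block}

\begin{block}
\emph{Coordinates} on an annulus are an orientation-preserving identification with
$\RR/\ZZ\times[0,1]$. The right-handed Dehn twist is $(x,t)\mapsto(x+t,t)$. It
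generates the mapping class group of the annulus, which is infinite cyclic.

Let $B$ be a union of boundary circles of a surface, equipped with a metric, and
let $\delta\colon B\to\RR$ be locally constant. For a circle of $B$ of length
$\ell$, take a collar with coordinates in which the circle is $\{t=1\}$ and
$\ell x$ is arc length on it. The \emph{boundary twist} $\calD_\delta$ is
\[
 (x,t)\longmapsto(x+\delta t/\ell,\;t)
\]
on these collars and the identity elsewhere. Up to $\simeq$ it does not depend on
the collars or the coordinates. Hence, if $f$ is an automorphism mapping $B$
isometrically onto itself,
\begin{equation}\label{eq:rules}
 \calD_\delta\circ\calD_{\delta'}\simeq\calD_{\delta+\delta'},\qquad
 f\circ\calD_\delta\simeq\calD_{\delta\circ f^{-1}}\circ f .
\end{equation}
\end{block}

\section{Pseudo-periodic automorphisms}\label{sec:pseudo}

\begin{definition}\label{def:rate}
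Let $N$ be a finite disjoint union of annuli, and $f$ an automorphism of $N$ with
$f^n|_{\partial N}=\id$ for some $n\geq1$. On a component $Z$ of $N$, the class of
$f^n$ is the $k$-th power of the right-handed twist for some $k\in\ZZ$. The
\emph{twist rate} of $f$ at $Z$ is $\tau(Z)=k/n$. It does not depend on $n$, and it
is constant on each orbit of annuli.
\end{definition}

\begin{lemma}[Linearization]\label{lem:linear}
Let $f$ and $N$ be as above. Fix an $f$-invariant metric on $\partial N$ and one end
of each annulus. There are coordinates on the annuli, with the chosen ends at $t=0$
and with $x$ proportional to arc length on each boundary circle, in which, up to
$\simeq$, each map $f\colon Z\to f(Z)$ is
\[
 (x,t)\longmapsto\bigl(x+a_Z+\tau(Z)\,t,\;t\bigr),\qquad a_Z\in\RR/\ZZ,
\]
followed by $\sigma(x,t)=(-x,1-t)$ in case $f$ sends $\{t=0\}$ to $\{t=1\}$.
\end{lemma}

\begin{proof}
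Take any coordinates with the stated behaviour on the boundary. Apart from
$\sigma$, the map $f$ is a rotation on each boundary circle. So, up to $\simeq$, it
has the stated form with some slope $b_Z\in\RR$ in place of $\tau(Z)$. Slopes are
unchanged under conjugation by $\sigma$ and add under composition. Therefore
$\tau(Z)$ is the mean of the slopes over the orbit of $Z$, and we can solve
$b_Z+u_{f(Z)}-u_Z=\tau(Z)$ for real numbers $u_Z$. Now replace the coordinate $x$ on
$Z$ by $x+u_Zt$.
\end{proof}

\begin{definition}\label{def:canonical}
Let $\Si$ be connected, with $\chi(\Si)<0$ and $\partial^1\Si\neq\emptyset$, and let
$\phi$ be an automorphism fixing $\partial^1\Si$ pointwise. We say that $\phi$ is
\emph{pseudo-periodic in canonical form} if it preserves a disjoint union $N$ of
annuli, made of a collar of $\partial^1\Si$ and of annuli in the interior, such that
$\phi$ is periodic on $\overline{\Si\setminus N}$ and every component of
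$\overline{\Si\setminus N}$ has negative Euler characteristic. These components are
the \emph{pieces}. We call $\phi$ \emph{positive} if $\tau>0$ on all of $N$.
\end{definition}

On a collar, $\tau$ is the fractional Dehn twist coefficient. On an interior annulus
the screw number is $-\alpha\tau$, where $\phi^\alpha$ is the first power that
preserves each of its ends. So positivity is the hypothesis of
\cite[Theorem 6.7]{PS}.

\begin{block}\label{bl:nielsen}
Suppose that $\chi(\Si)<0$ and that $\phi^n\simeq\prod_cT_c^{k_c}$ is a product of
right-handed twists as in Theorem~\ref{thm:A}. It is classical that $\phi$ then has,
up to $\simeq$, a positive canonical form. We recall why.

We may assume that the curves $c$ are homotopically non-trivial and pairwise
non-isotopic, and that all $k_c>0$. Such a product determines the isotopy classes of
its curves and their exponents \cite[Lemma 3.17]{FM}. As $\phi$ commutes with
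$\phi^n$, it can be isotoped to preserve a regular neighbourhood $N$ of the curves,
which includes a collar of $\partial\Si$. On the pieces, $\phi^n$ is freely isotopic
to the identity. By Nielsen's theorem \cite[Theorem 7.1]{FM}, a free isotopy class of
finite order on a surface of negative Euler characteristic contains a periodic map.
Applying this to the first return map of one piece in each orbit, we make $\phi$
periodic on the pieces. By uniqueness of the exponents, the twist rate at $c$ is
$k_c/n>0$.
\end{block}

\begin{definition}\label{def:layering}
Let $\phi$ be an automorphism of $\Si$ fixing $\partial^1\Si$ pointwise. A
\emph{layering of depth $d$} for $\phi$ is a decomposition
\[
 \Si=N_0\cup S_0\cup N_1\cup S_1\cup\dots\cup N_d\cup S_d
\]
along disjoint circles into non-empty $\phi$-invariant subsurfaces, such that:
\begin{enumerate}[label=(L\arabic*)]
\item $N_i$ is a disjoint union of annuli, called \emph{necks}. Each joins a
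boundary circle of $S_i$, called an \emph{entrance}, to a boundary circle of
$S_{i-1}$ if $i>0$. For $i=0$ the necks form a collar of $\partial^1\Si$, and their
inner ends are the entrances of $S_0$.
\item $\phi$ is periodic on each $S_i$ and has positive twist rate on each neck.
\item\label{L3} Each component of $S_i$ has an entrance. Either it has negative Euler
characteristic, or it is an annulus with two entrances whose necks have equal twist
rates.
\end{enumerate}
We write $\Si^{\geq i}=S_i\cup N_{i+1}\cup\dots\cup S_d$.
\end{definition}

\begin{lemma}[cf.\ {\cite[Remark 6.4]{PS}}]\label{lem:layering}
A positive automorphism in canonical form has, up to $\simeq$, a layering.
\end{lemma}

\begin{proof}
The \emph{distance} of a piece is the least number of interior annuli that must be
crossed to reach it from $\partial^1\Si$. It is $\phi$-invariant, and the distances
on the two sides of an annulus differ by at most one.

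Consider the annuli with equal distances on both sides. Put $\phi$ in the form of
Lemma~\ref{lem:linear} on them, and replace the term $\tau t$ by $\tau\theta(t)$.
Here $\theta(0)=0$, $\theta(1)=1$, $\theta=\frac12$ on $[\frac13,\frac23]$, and
$\theta$ is affine on the other two thirds. This is an isotopy constant on their
boundary. Since $\theta(1-t)=1-\theta(t)$, the coefficients of $\theta$ still add
under composition. A power $\phi^n$ that fixes the boundary of these annuli is
therefore $(x,t)\mapsto(x+n\tau\theta(t),t)$. So $\phi$ is periodic on the middle
thirds and has twist rate $\tau/2$ on each outer third.

Declare each middle third to be a new piece. Its distance is one more than that of
its neighbours, and the other distances do not change. Let $S_i$ be the union of the
pieces at distance $i$.
\end{proof}

\section{Pure \tat graphs}\label{sec:pure}

The definitions in this section and the next are those of \cite{AFPP,PS}, phrased on
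the cut surface.

\begin{block}\label{bl:cut}
Graphs are finite and have no isolated vertices. A graph $\G\subset\Si$ is assumed to
meet $\partial\Si$ in a union of components. The orientation of $\Si$ makes it a
ribbon graph. Cutting along $\G$ gives a surface $\Si_\G$ and a gluing map
$\Si_\G\to\Si$. The preimage $\widetilde\G$ of $\G$ is a union of boundary circles of
$\Si_\G$, and a metric on $\G$ pulls back to it. A point of $\G$ other than a vertex
has two preimages, or one if it lies in $\partial\Si$. We call them its \emph{sides}.

Whether an automorphism of $\Si_\G$ descends to $\Si$ depends only on its boundary
values. So if $f\simeq f'$ on $\Si_\G$ and $f$ descends, then $f'$ and the isotopy
descend as well.

We call $\G$ a \emph{spine} of $(\Si,A)$ if $\G\cap\partial\Si=A$ and $\Si_\G$ is a
disjoint union of annuli, each joining a component $C$ of $\partial\Si\setminus A$ to
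a circle of $\widetilde\G$. That circle is said to \emph{face} $C$.
\end{block}

\begin{block}
A \emph{safe walk} on a metric graph $\G\subset\Si$ is the image of a unit speed path
in $\widetilde\G$ that runs against the boundary orientation. These are the walks that
turn right at every vertex, and choosing the initial direction amounts to choosing a
side. The boundary twist $\calD_\delta$ moves each point of $\widetilde\G$ to the end
of its walk of length $\delta$.

A metric spine of $(\Si,A)$ without univalent vertices is a \emph{relative \tat
graph} with walk length $\delta>0$ if the two walks of length $\delta$ from a
non-vertex point outside $A$ always end together, and the walk from a non-vertex
point of $A$ always ends in $A$. It is \emph{pure} if $A=\emptyset$. This is the case
$d=0$ of what follows.
\end{block}

\section{Mixed \tat graphs}\label{sec:mixed}

\begin{block}\label{bl:filtered}
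Let $\G$ be a metric spine of $(\Si,A)$, with a filtration
\[
 \G=\G^0\supset\G^1\supset\dots\supset\G^d\supset\G^{d+1}=\emptyset
\]
by subgraphs without univalent vertices, and put $A^i=A\cap\G^i$. Let
$\delta_i\colon\G^i\to\RR_{\geq0}$ be locally constant functions with $\delta_0>0$.
The \emph{level} $c_p$ of $p\in\G$ is the largest $i$ with $p\in\G^i$. Write
\[
 X_i=\Si_{\G^i},\qquad B_i=\widetilde{\G^i}\subset\partial X_i,
\]
so that $X_{d+1}=\Si$ and $B_{d+1}=\emptyset$. The map $g_i\colon X_i\to X_{i+1}$
glues together the two arcs over each edge of level $i$ outside $A$. We regard
$\delta_i$ also as a function on $B_i$.
\end{block}

\begin{definition}\label{def:mixed}
Let $p\in\G$ be a point other than a vertex. A \emph{mixed safe walk} from $p$ starts
on one of its sides and consists of legs numbered $0,1,\dots$. Leg $i$ is a safe walk
on $\G^i$ of length $\delta_i$. If $i<c_p$ and leg $i$ ends at a point $y\in B_i$ over
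$\G^{i+1}$, then leg $i+1$ continues in the same direction, that is, from $g_i(y)$.
Otherwise the walk stops.

The data $(\G^\bullet,A^\bullet,\delta_\bullet)$ form a \emph{relative mixed \tat
graph} of depth $d$ if, for every such $p$:
\begin{enumerate}[label=(\Roman*)]
\item if $p\notin A$, the two mixed safe walks from $p$ end at the same point of $\G$;
\item in that case the endpoint has level $c_p$;
\item if $p\in A$, the mixed safe walk from $p$ ends in $A^{c_p}$.
\end{enumerate}
The word ``relative'' is dropped when $A=\emptyset$.
\end{definition}

The twist of such a graph is defined by the following recursion (compare
\cite[Remark 5.7]{PS}).

\begin{lemma}\label{lem:recursion}
Conditions \textup{(I)--(III)} hold if and only if the rules
\begin{equation}\label{eq:recursion}
 \phi_{-1}=\id_{X_0},\qquad
 \phi_i\circ g_i=g_i\circ\calD_{\delta_i}\circ\phi_{i-1}\quad(0\leq i\leq d)
\end{equation}
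define automorphisms $\phi_i$ of $X_{i+1}$ with $\phi_i(B_{i+1})=B_{i+1}$.
\end{lemma}

\begin{proof}
Suppose that $\phi_j$ exists as stated for all $j<i$, and put
$h=\calD_{\delta_i}\circ\phi_{i-1}$. By induction on $i$, the map $h$ is an isometry
of $B_i$, and the mixed safe walk from a side $x$ of a point of $\G^i$ has a leg $i$,
which ends at $h(x)$.

Assume that all the $\phi_i$ exist. The points of level $i$ are identified with
$g_i(B_i)\setminus B_{i+1}\subset X_{i+1}$, and those among them that lie in $A$ are
the ones in $\partial X_{i+1}$. Both sets are $\phi_i$-invariant. Every walk from a
point $p$ of level $i$ ends at $\phi_i(p)$, so (I)--(III) hold.

Conversely, assume (I)--(III). By (I), (II) and continuity, $h$ maps the union of the
arcs glued by $g_i$ into itself and respects their pairing. Being an isometry, it maps
this union onto itself. Hence $h$ and $h^{-1}$ descend, and $\phi_i$ exists. If
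$\phi_i$ moved a circle of $B_{i+1}$ out of $B_{i+1}$, some walks from points of level
greater than $i$ would stop at level $i$. This contradicts (II) or (III).
\end{proof}

The \emph{mixed \tat twist} is $\phi_\G=\phi_d$. It is well defined up to $\simeq$.
Note that each $\phi_i$ acts isometrically on the graph $g_i(B_i)$.

\begin{prop}\label{prop:necessity}
If $A=\emptyset$, then some positive power of $\phi_\G$ is, up to $\simeq$, a product
of right-handed Dehn twists about disjoint curves that include all the boundary
components.
\end{prop}

\begin{proof}
Call an automorphism of $X_i$ \emph{right-handed} if, up to $\simeq$, it is
$\calD_\rho\circ T$, where $\rho\geq0$ on $B_i$, the map $T$ is a product of
right-handed Dehn twists about disjoint curves, and each component of $\partial\Si$ is
parallel to one of these curves or to a circle of $B_i$ with $\rho>0$. Positive powers
of such a map are right-handed. We show by induction that some power of $\phi_i$ is
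right-handed. The case $i=d$ is the proposition.

Let $h=\calD_{\delta_i}\circ\phi_{i-1}$. If $i=0$, then $h$ is right-handed because
$\delta_0>0$. If $i>0$, then \eqref{eq:rules} gives
$h^n\simeq\calD_{\rho'}\circ\phi_{i-1}^n$ with $\rho'\geq0$, which is right-handed for
suitable $n$. A connected metric graph other than a circle has finitely many
isometries. So we may also assume that $\phi_i^n$ is the identity on each component of
$g_i(B_i)$ that is not a circle.

Write $h^n\simeq\calD_\rho\circ T$ and pass to $X_{i+1}$. There are three cases for a
component $G$ of $g_i(B_i)$.
\begin{itemize}
\item $G$ is not a circle. Then $h^n$ fixes pointwise the circles of $B_i$ over $G$.
On a collar of such a circle, of length $\ell$, the map $\calD_\rho$ consists of
$\rho/\ell\in\ZZ_{\geq0}$ right-handed Dehn twists.
\item $G$ is an interior circle of length $\ell$, glued from two circles $C$ and $C'$.
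The two boundary twists agree on $G$, so they combine into
$(\rho(C)+\rho(C'))/\ell\in\ZZ_{\geq0}$ right-handed Dehn twists about $G$.
\item $G$ is a circle of $B_{i+1}$. Then nothing is glued, and the boundary twist
remains as it was.
\end{itemize}
All the curves involved are disjoint, so $\phi_i^n$ is right-handed.
\end{proof}

\section{Realization theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\phi$ be an automorphism of $\Si$ with a layering of depth $d$, and fix a
$\phi$-invariant metric on $A$. Then $\Si$ contains a relative mixed \tat graph
$(\G^\bullet,A^\bullet,\delta_\bullet)$ of depth $d$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{m:const} each $\delta_i$ is a positive constant;
\item\label{m:twist} $\phi_\G\simeq\phi$;
\item\label{m:filt} $\G^i$ is a spine of $(\Si^{\geq i},A\cap\Si^{\geq i})$ for
$0\leq i\leq d$;
\item\label{m:metric} the metric of $\G$ restricts to the given metric on $A$.
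\end{enumerate}
\end{thm}

An invariant metric exists because $\phi$ is periodic on $A$. For the layering of
Lemma~\ref{lem:layering}, we obtain every assertion of \cite[Theorem 6.7]{PS}. Indeed,
\ref{m:twist} implies that $\phi_\G$ and $\phi$ are isotopic relative to
$\partial^1\Si$ and agree on $A$, while \ref{m:filt} says that the filtration is the
one given by the distance to the boundary. Property \ref{m:metric} is the addition
that drives the induction.

The two lemmas below produce the deepest graph $\G^d$. Graphs with prescribed
perimeters can also be obtained from quadratic differentials \cite{St}, but a direct
gluing suffices.

\begin{lemma}\label{lem:discs}
Let $\gamma\geq0$, $r\geq1$ and $\lambda_1,\dots,\lambda_r>0$. The closed oriented
surface of genus $\gamma$ contains a metric graph that cuts it into $r$ discs of
perimeters $\lambda_1,\dots,\lambda_r$. The graph can be chosen with no univalent
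vertices if $\gamma>0$, and with at most $\max(0,3-r)$ of them if $\gamma=0$.
\end{lemma}

\begin{proof}
Number the perimeters so that $\lambda_r$ is the smallest, and put
$\varepsilon=\lambda_r/3$. Take discs of these perimeters. Attach them one at a time,
each to the union of the previous ones, along a boundary arc of length $\varepsilon$,
which we call a \emph{seam}. Each step increases the perimeter. The result is a disc
$\Delta$, in which the $r$ original boundary circles form a graph without univalent
vertices. It remains to glue $\partial\Delta$ to itself isometrically.

If $\gamma>0$, divide $\partial\Delta$ into $4\gamma$ equal arcs and identify them in
the standard pattern for genus $\gamma$. The image of $\partial\Delta$ is a wedge of
circles, so no univalent vertex appears.

If $\gamma=0$, choose two opposite points $u,v\in\partial\Delta$ and fold
$\partial\Delta$ onto a segment with ends $u$ and $v$. Only these two points can become
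univalent, and neither does if a seam ends at it. This settles $r=1$. For $r=2$, let $u$
be an end of the seam. For $r\geq3$ we choose where to attach the last disc. Before that
step the perimeter is some $L>\lambda_r$. Parametrize the boundary by arc length in
$[0,L]$, starting at an end $u$ of the latest seam, and attach the last disc along
\[
 [s,s+\varepsilon]\subset(0,L),\qquad s=\tfrac12(L+\lambda_r)-\varepsilon .
\]
The new perimeter is $2s$. So the point opposite $u$ is $v=s$, an end of the last seam.
\end{proof}

\begin{lemma}\label{lem:spine}
In the situation of Theorem~\ref{thm:main}, for every sufficiently large $\delta$ there
is a metric spine $K$ of $(S_d,A\cap S_d)$ without univalent vertices such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi$ maps $K$ isometrically onto itself;
\item $K$ induces the given metric on $A\cap S_d$;
\item for each neck $Z\subset N_d$, the circle of $\widetilde K$ facing its entrance has
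length $\delta/\tau(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each component $Q$ of the orbit surface $S_d/\phi$ separately. Let
$q\colon S\to Q$ be the part of the quotient map over $Q$. It is a cyclic covering,
branched over a finite set $P$ of interior points. Let $\gamma$ be the genus of $Q$. Let
$C_1,\dots,C_r$ be the images of the entrances, so that $r\geq1$, and let
$H_1,\dots,H_m$ be the other boundary circles. Each $H_k$ inherits a metric from $A$, of
length $\mu_k$ say. Put $\lambda_j=1/(n_j\tau_j)$, where $n_j$ is the degree of an
entrance over $C_j$ and $\tau_j$ is the twist rate of its neck.

It suffices to find a metric spine $G$ of $(Q,\bigcup_kH_k)$ that contains $P$, has no
univalent vertex outside $P$, induces the given metrics on the $H_k$, and has length
$\delta\lambda_j$ on the circle facing $C_j$. For then $K=q^{-1}(G)$ is a spine, since
$q$ is unbranched off $G$. With the lifted metric it satisfies (a)--(c). It has no
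univalent vertices, because $q$ ramifies at every point over $P$.

Suppose first that $\chi(Q\setminus P)\geq0$. Then $\chi(S\setminus q^{-1}(P))\geq0$,
so by \ref{L3} the set $P$ is empty and $S$ consists of annuli. Thus $Q$ is an annulus
with $r=2$ and $\lambda_1=\lambda_2$. Take for $G$ a core circle of length
$\delta\lambda_1$.

Otherwise $2\gamma+r+m+|P|\geq3$, so the graph of Lemma~\ref{lem:discs} has at most
$m+|P|$ univalent vertices. Mark $m+|P|$ points on it: all the univalent vertices, and
the rest inside edges. Multiply all lengths by $\delta$. For $\delta$ large there are
disjoint segments $I_1,\dots,I_m$ in the graph, where $I_k$ starts at the $k$-th marked
point, has length $\mu_k/2$, and contains no other vertex or marked point.

Slit the surface open along each $I_k$. The segment becomes a boundary circle of length
$\mu_k$, which we keep as part of the graph. The $r$ discs and their perimeters are
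unchanged, and only the $|P|$ remaining marked points can be univalent. Finally, remove a
small open disc from the interior of each of the $r$ discs. By the classification of
surfaces we can identify the result with $Q$, preserving the orientation and the labels
of the boundary circles, sending the remaining marked points to $P$, and matching the
metrics on the $H_k$. This gives $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$. Take $K$ and $\delta$ from Lemma~\ref{lem:spine}.

\emph{Cutting.} Let $g\colon\Si'=\Si_K\to\Si$ be the gluing map, and let $\phi'$ be the
lift of $\phi$ to $\Si'$. Each neck $Z\subset N_d$, together with the adjacent annulus of
$(S_d)_K$, forms an annulus $Z'\subset\Si'$. It ends at a circle of $\widetilde K$ of
length $\delta/\tau(Z)$. Since $\phi'$ is periodic on $(S_d)_K$, its twist rate at $Z'$
is $\tau(Z)$.

Apply Lemma~\ref{lem:linear} to the annuli $Z'$, with $\widetilde K$ at $t=1$ and with
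any invariant metric at $t=0$. In the resulting coordinates, up to $\simeq$,
\[
 \phi'(x,t)=(x+a_Z+\tau(Z)t,\;t),\qquad \calD_\delta(x,t)=(x+\tau(Z)t,\;t),
\]
where $\calD_\delta$ is the boundary twist along $\widetilde K$. Hence
\begin{equation}\label{eq:peel}
 \phi'\simeq\calD_\delta\circ\psi ,
\end{equation}
where $\psi(x,t)=(x+a_Z,t)$ on each $Z'$ and $\psi=\phi$ elsewhere. On the union of the
$Z'$, the map $\psi$ is the product of $\phi|_{\{t=0\}}$ with the identity of $[0,1]$.
So it is periodic there. It also preserves the metric of $\widetilde K$.

If $d=0$, the annuli $Z'$ make up $\Si'$ and $\{t=0\}=\partial^1\Si$, so $\psi=\id$.
By \eqref{eq:peel}, $\calD_\delta$ descends to a map $\simeq\phi$. By
Lemma~\ref{lem:recursion}, $\G=K$ and $\delta_0=\delta$ are as required.

\emph{Induction.} Let $d>0$. Add the annuli $Z'$ to $S_{d-1}$. This only attaches collars
to its components, so it gives a layering of depth $d-1$ for $\psi$. The relative boundary
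of $\Si'$ is $A'=(A\setminus S_d)\sqcup\widetilde K$, and the given metric on
$A\setminus S_d$ and the metric of $\widetilde K$ are $\psi$-invariant. By induction,
$\Si'$ contains a relative mixed \tat graph $\Lambda^0\supset\dots\supset\Lambda^{d-1}$,
with constants $\delta_0,\dots,\delta_{d-1}$, satisfying
\ref{m:const}--\ref{m:metric} for $\psi$ and this metric. By \ref{m:filt}, every
$\Lambda^i$ contains $\widetilde K$.

\emph{Gluing back.} Put
\[
 \G^i=g(\Lambda^i)\quad(i<d),\qquad \G^d=K,\qquad \delta_d=\delta .
\]
The map $g$ is injective off $\widetilde K$, and on $\widetilde K$ the metric of
$\Lambda^0$ is the one pulled back from $K$. So $\G=\G^0$ is a metric graph, and
\ref{m:const} and \ref{m:metric} hold. No $\G^i$ has a univalent vertex: a point of $K$
has valency at least two in $K$, and any other point keeps its valency in $\Lambda^i$.

For $i<d$, cutting $\Si$ along $\G^i$ is the same as cutting first along $K$ and then
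along $\Lambda^i$. This gives \ref{m:filt}. It also shows that the recursion
\eqref{eq:recursion} for $\G$ coincides with the one for $\Lambda$ up to the step
$i=d-1$. That step yields $\phi_{d-1}=\phi_\Lambda\simeq\psi$ on $X_d=\Si'$, and in
particular $\phi_{d-1}$ preserves $B_d=\widetilde K$. By \eqref{eq:peel},
\[
 \calD_{\delta_d}\circ\phi_{d-1}\simeq\phi' .
\]
As $\phi'$ descends to $\phi$, the left side descends to an automorphism
$\phi_d\simeq\phi$ (see \ref{bl:cut}). By Lemma~\ref{lem:recursion}, we have constructed
a relative mixed \tat graph, and \ref{m:twist} holds.
\end{proof}

\begin{remark}\label{rem:annulus}
Definition~\ref{def:canonical} leaves out the annulus. Let $\phi$ have twist rate $\tau>0$
on it. If both ends are in $\partial^1\Si$, then $\tau$ is an integer, and a core circle of
length $2$ with $\delta_0=\tau$ realizes $\phi$. If one end is $A$, with an invariant
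metric of length $\ell$, take $\G=A$ and $\delta_0=\tau\ell$.
\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The condition in Theorem~\ref{thm:A} is necessary by Proposition~\ref{prop:necessity}. It
is sufficient by \ref{bl:nielsen}, Lemma~\ref{lem:layering} and Theorem~\ref{thm:main}
when $\chi(\Si)<0$, and by Remark~\ref{rem:annulus} for the annulus.

By \cite[Theorem 2.1]{NP}, with all multiplicities equal to one, an open book is the Milnor
open book of a reduced holomorphic germ on a normal surface singularity if and only if a
power of its monodromy is a product of Dehn twists about disjoint curves that include all
the boundary curves. These twists are right-handed for the complex orientation. Normalizing
an isolated singularity does not change the Milnor fibration, so Theorem~\ref{thm:B}
follows from Theorem~\ref{thm:A}.
\end{proof}

\begin{example}
Let $\Si$ be a torus with one hole. Let $\iota$ be the elliptic involution, modified on a
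collar so that it fixes $\partial\Si$ and has twist rate $1/2$ there. Let $c$ be an
invariant non-separating curve, and put $\phi=T_c\circ\iota$. The annulus around $c$ has
twist rate $1$, and $\phi$ exchanges its ends. Lemma~\ref{lem:layering} gives a pair of
pants $S_0$ and an annulus $S_1$, joined by two necks of rate $1/2$.

Choose $\delta_1=1$. Then $K$ is the circle $c$ with length $2$. Cutting along it leaves a
pair of pants, two of whose boundary circles have length $2$ and are exchanged by $\psi$.
The orbit surface of its periodic part is an annulus with one branch point, and
$\lambda_1=1$, $\mu_1=2$.

Choose $\delta_0=4$. A disc of perimeter $4$ folds to a sphere containing a segment of
length $2$. We slit one half of the segment and put the branch point at the end of the
other half. This graph lifts to the two relative circles joined by an edge $e$ of length
$2$. Gluing back, we obtain
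\[
 \G^0=c\cup e,\qquad \G^1=c,\qquad \delta_0=4,\qquad \delta_1=1,
\]
where $e$ runs from one side of $c$ to the other. Leg $0$ goes halfway around
$\widetilde{\G^0}$, which has length $8$, and accounts for $\iota$. Leg $1$ goes halfway
around $c$ on each side, and accounts for $T_c$.
\end{example}

\end{document}
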